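\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\AC}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\tH}{\tilde H}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\wM}{\omega_{\scriptscriptstyle M}}
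\newcommand{\CZ}{\mu_{\scriptscriptstyle\mathrm{CZ}}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sharp Coisotropic Maslov Class Rigidity]{Sharp Bounds in the Maslov Class Rigidity for Coisotropic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a displaceable stable coisotropic submanifold of codimension $k$ in a symplectically aspherical $2n$-manifold carries a leaf-wise loop with Maslov index between $2$ and $2n-2\lfloor k/2\rfloor$ and with positive area not exceeding the displacement energy. This strengthens a theorem of Ginzburg. A version of the result holds in closed, not necessarily rational, ambient manifolds. We obtain the optimal range $[2,\,2(n-k+1)]$ for $k\leq 2$ and, in every codimension, for monotone submanifolds of contact type and for submanifolds of restricted contact type in manifolds of finite type.
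\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $M$ be a closed, stable, displaceable coisotropic submanifold of codimension $k$ in a symplectically aspherical manifold $W^{2n}$, which is closed or else geometrically bounded and wide. Ginzburg proved in \cite{Gi2} that for every $\delta>0$ there is a loop $\eta$, tangent to the characteristic foliation of $M$ and contractible in $W$, such that
\begin{equation}
\label{eq:old}
1\leq\mu(\eta)\leq 2n+1-k\quad\text{and}\quad 0<\Area(\eta)\leq e(M)+\delta .
\end{equation}
Here $\mu$ is the coisotropic Maslov index and $e(M)$ is the displacement energy. Bator\'eo, \cite{Ba}, extended these inequalities to several classes of rational ambient manifolds. Our subject is the optimal form of \eqref{eq:old}.

In the Lagrangian case $M$ is a torus, and \eqref{eq:old} goes back to \cite{Vi} and \cite{Ke,KS}. The optimal statement is then Audin's conjecture that a loop of index two exists. It is proved for monotone tori in \cite{Bu,Da} and for all tori in $\CC^n$ in \cite{CM}; see \cite{Fu,Ir,FL} for aspherical Lagrangians and for area bounds. Ziltener, \cite{Zi}, deduced from \cite{Fu} a similar result for aspherical, spin coisotropic submanifolds whose leaves form a fibration. Area bounds without $\delta$, and without control of the index, were obtained in various aspherical settings in \cite{CFP,Gi1,Ka}. We know of no improvement of the index range in \eqref{eq:old} for general characteristic foliations.

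Products of ellipsoids and tori show that the best one can hope for is
\begin{equation}
\label{eq:optimal}
2\leq\mu(\eta)\leq 2(n-k+1)\quad\text{and}\quad 0<\Area(\eta)\leq e(M).
\end{equation}
For every stable $M$ we find a loop which satisfies the lower index bound and the area bounds in \eqref{eq:optimal}, and has index at most $2n-2\lfloor k/2\rfloor$. We prove \eqref{eq:optimal} in full for $k\leq 2$ and, for all $k$, in two classes of submanifolds of contact type. We do not prove it for all stable submanifolds; see Remark \ref{rmk:open}.

As in \cite{Gi1,Gi2,Ke,KS,Vi}, the loop comes from a periodic orbit which cancels, in the Floer complex, the extremum of a Hamiltonian concentrated near $M$. Four further arguments produce the new bounds. A parity property of the Conley--Zehnder index rounds both ends of the index range to even integers, although $\mu$ is real-valued. An energy estimate in the spirit of \cite{Bo,Gi1,Us} bounds the length of the orbit independently of the Hamiltonian, which replaces the action selector and removes $\delta$. A slowly varying potential on a finite cover of $W$ lowers the upper bound by one for each stabilizing form that extends to a closed form on $W$. Finally, the pair-of-pants product lets us use cohomology classes of $M$ that do not extend to $W$. For monotone Lagrangians, the ideas of using products and covers are found in Buhovsky, \cite{Bu}, and Damian, \cite{Da}, respectively.

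\subsection{Coisotropic Maslov index}
\label{sec:maslov}
We recall the definition from \cite{Gi2,Zi}. Denote the characteristic foliation of $M$ by $\FF$, and assume that $T\FF$ is trivial, as it is when $M$ is stable. There is a symplectic splitting
$$
TW|_M\cong(T\FF\oplus T^*\FF)\oplus TM/T\FF .
$$
Let $\eta$ be a loop tangent to $\FF$ and let $w\colon D^2\to W$ be a capping of $\eta$. Transport the first summand along $\eta$ by a frame of $T\FF$ and its dual frame, and transport the second summand by the linear holonomy of $\FF$. In the trivialization of $\eta^*TW$ given by $w$, this is a path in $\Sp(2n)$. Its mean index is the \emph{coisotropic Maslov index} $\mu(\eta,w)\in\R$. The sign is such that the boundary of the unit disc in $\CC$ has index two, as in \cite{Gi2}. We also set $\Area(\eta,w)=\int_w\omega$.

Both quantities are homogeneous under iteration and change sign when the orientation is reversed. Attaching $A\in\pi_2(W)$ to $w$ adds $2c_1(A)$ to the index and $\omega(A)$ to the area. When $W$ is symplectically aspherical, i.e., $\omega$ and $c_1$ vanish on $\pi_2(W)$, we omit $w$. In that case we call $M$ \emph{monotone} if there is $\tau>0$ with $\Area(\eta)=\tau\mu(\eta)$ for all $\eta$ tangent to $\FF$ and contractible in $W$.

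\subsection{Rigidity of the coisotropic Maslov index}
Throughout the paper, $W^{2n}$ is either an arbitrary closed symplectic manifold, or an open manifold which is geometrically bounded and symplectically aspherical. The submanifold $M^{2n-k}\subset W$ is closed, connected, coisotropic and stable, with stabilizing forms $\alpha_1,\ldots,\alpha_k$; see Section \ref{sec:stable}. We call $\alpha_i$ \emph{global} if it is the restriction of a closed one-form on $W$ with integer periods.

\begin{Theorem}
\label{thm:main}
Assume that $M$ is displaceable and that $\alpha_1,\ldots,\alpha_\ell$ are global, where $\ell=0$ is allowed. Set
$$
D=\left\lfloor\frac{2n+1-k-\ell}{2}\right\rfloor ,
$$
and assume that
\begin{equation}
\label{eq:spheres}
e(M)<\inf\{\omega(A)\mid A\in\pi_2(W),\ \omega(A)>0,\ 1\leq c_1(A)\leq D\},
\end{equation}
where $\inf\emptyset=\infty$. Then there is a capped loop $(\eta,w)$, tangent to $\FF$ and non-contractible in its leaf, such that
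$$
2\leq\mu(\eta,w)\leq 2D\quad\text{and}\quad 0<\Area(\eta,w)\leq e(M).
$$
\end{Theorem}

For $\ell=0$ we have $2D=2n-2\lfloor k/2\rfloor$. Condition \eqref{eq:spheres} is vacuous when $W$ is symplectically aspherical. It also holds in each of the three cases of \cite[Theorem 1.3]{Ba}: when $W$ is negative monotone, when its minimal Chern number exceeds $n$, and when $W$ is rational and $e(M)$ is below the rationality constant. Thus Theorem \ref{thm:main} strengthens the main theorems of \cite{Ba} and \cite{Gi2}.

The second result bounds the index in terms of the cohomology ring of $M$.

\begin{Theorem}
\label{thm:cup}
Let $W$ be symplectically aspherical and $M$ displaceable. Let $d\geq1$ be an integer, and assume that over some field $\F$ a non-zero class in $\HH^{2n-k}(M;\F)$ is a product of classes of degree at most $2d$. Then there is a loop $\eta$, tangent to $\FF$ and contractible in $W$, such that
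$$
\mu(\eta)\leq 2d\quad\text{and}\quad 0<\Area(\eta)\leq e(M).
$$
The assumption holds with $d=n-k+1$ whenever $M$ has contact type.
\end{Theorem}

By Poincar\'e duality, the assumption also holds with $d=n-k+1$ as soon as $\HH^j(M;\F)\neq0$ for one value of $j$ with $k-2\leq j\leq 2(n-k+1)$.

\begin{Corollary}
\label{cor:optimal}
Let $W$ be symplectically aspherical and $M$ displaceable. A loop satisfying \eqref{eq:optimal} exists in each of the following cases:
\begin{enumerate}
\item[(i)] $k\leq 2$;
\item[(ii)] $M$ has restricted contact type and $\HH_1(W;\Z)$ is finitely generated;
\item[(iii)] $M$ has contact type and is monotone.
\end{enumerate}
\end{Corollary}

\begin{Example}[Sharpness]
Let $m=n-k$ and $b>1$. Let $\Sigma\subset\CC^{m+1}$ be the boundary of the ellipsoid with capacities $1,b,\ldots,b$, and set
$$
M=\Sigma\times T^{k-1}\subset\CC^{m+1}\times T^*T^{k-1}.
$$
Then $M$ is monotone, has restricted contact type, and $e(M)\leq1$. A contractible leaf-wise loop with area in $(0,1]$ is leaf-wise homotopic to the shortest closed characteristic of $\Sigma$. It therefore has area $1$ and index $2+2m/b$. Letting $b\to1$ and $b\to\infty$, we see that none of the bounds $2$, $2(n-k+1)$ and $e(M)$ in the corollary can be improved, for any $n$ and $k$.
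\end{Example}

\begin{Remark}
If \eqref{eq:spheres} fails, then for every $\delta>0$ a constant loop capped by a suitable sphere has index in $[2,2D]$ and area in $(0,e(M)+\delta]$. So, if such loops are admitted, \eqref{eq:old} holds in every closed symplectic manifold. An extension of this kind, under a discreteness assumption, was proposed in \cite{Gi2}.

In Theorem \ref{thm:main} it suffices that $M\times S^1$ be displaceable in $W\times T^*S^1$, with $e(M)$ replaced by $e(M\times S^1)$. Indeed, apply the theorem to $M\times S^1$, using a large two-torus in place of $T^*S^1$ when $W$ is closed. The numbers $n$, $k$ and $\ell$ all increase by one, so $D$ does not change, and the resulting loop projects to the required loop in $M$.
\end{Remark}

\begin{Remark}
\label{rmk:open}
We expect \eqref{eq:optimal} to hold for all displaceable stable $M$ in symplectically aspherical manifolds. For $k\geq3$ our results fall short of this. The upper bound of Theorem \ref{thm:main} exceeds $2(n-k+1)$ unless $\ell\geq k-2$, and Theorem \ref{thm:cup} does not guarantee that $\mu(\eta)\geq2$. In particular, we do not recover Audin's conjecture for non-monotone tori in $\CC^n$.
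\end{Remark}

\section{Preliminaries}

\subsection{Stable coisotropic submanifolds}
\label{sec:stable}
Set $\wM=\omega|_M$, so that $T\FF=\ker\wM$, and put $m=n-k$. The following notions are due to Bolle, \cite{Bo}; see also \cite{Gi1}.

\begin{Definition}
The submanifold $M$ is \emph{stable} if it carries one-forms $\alpha_1,\ldots,\alpha_k$ such that $T\FF\subset\ker d\alpha_i$ for all $i$ and $\alpha_1\wedge\cdots\wedge\alpha_k\wedge\wM^m$ is a volume form. It has \emph{contact type} if one can take $d\alpha_i=\wM$ for all $i$, and \emph{restricted contact type} if, in addition, the $\alpha_i$ extend to primitives of $\omega$ on $W$.
\end{Definition}

Let $X_1,\ldots,X_k$ be the frame of $T\FF$ dual to the $\alpha_i$. These vector fields commute and preserve $\wM$ and every $\alpha_j$. They generate a locally free action $\psi^v$ of $\R^k$ whose orbits are the leaves. The action preserves $\xi=\bigcap\ker\alpha_i\cong TM/T\FF$, and $d\psi^v|_\xi$ is the linear holonomy.

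By a \emph{closed geodesic} with \emph{velocity} $v\in\R^k$ we mean a loop $\eta(t)=\psi^{tv}(z)$, $t\in\R/\Z$. It is non-contractible in its leaf exactly when $v\neq0$. Since $M$ is compact, there is $v_0>0$ such that $\max_i|v_i|\geq v_0$ for all non-constant closed geodesics. Moreover, closed geodesics with a given bound on the velocity form a compact set.

By \cite{Bo}, for some $R>0$ a neighborhood of $M$ is symplectomorphic to
$$
U_R=M\times\{p\in\R^k\mid |p|<R\},\qquad \omega=\wM+d\lambda,\qquad \lambda=\sum p_i\alpha_i .
$$
We extend forms and vector fields from $M$ to $U_R$ using the product structure.

\subsection{Conventions and notation}

\subsubsection{Action functional}
The Hamiltonian vector field is defined by $i_{X_H}\omega=-dH$. The action of a capped loop $\bx=(x,w)$ is
$$
\AC_H(\bx)=\int_w\omega-\int_0^1H_t(x(t))\,dt .
$$
We write $\|K\|=\int_0^1(\max K_t-\min K_t)\,dt$. The displacement energy $e(M)$ is the infimum of $\|K\|$ over compactly supported $K$ whose time-one map displaces $M$.

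\subsubsection{Conley--Zehnder index}
All paths in $\Sp(2m)$ start at $I$. We normalize the Conley--Zehnder index $\CZ$ and the mean index $\Delta$ so that the flow of a small positive definite quadratic form has $\CZ=m$ and $\Delta>0$. Thus $\AC_H$, $\CZ$ and $\Delta$ have signs opposite to those in \cite{Gi2}.

We use the following facts; see \cite{Lo,SZ}. Both indices are invariant under homotopy with fixed end-points and additive under direct sums. Multiplication by a loop changes them by the same even integer. The mean index is continuous, and it is constant in a family of paths whose end-points have the same spectrum. For a non-degenerate path $\Gamma$,
\begin{equation}
\label{eq:CZ}
|\CZ(\Gamma)-\Delta(\Gamma)|\leq m\quad\text{and}\quad \sign\det(I-\Gamma(1))=(-1)^{\CZ(\Gamma)-m},
\end{equation}
and $\CZ(\Gamma)=\Delta(\Gamma)$ if $\Gamma(1)$ has no eigenvalues on the unit circle.

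For any path $\Gamma$, let $\mu_-(\Gamma)$ and $\mu_+(\Gamma)$ be the least and the greatest value of $\CZ$ on arbitrarily small non-degenerate perturbations of $\Gamma$. These indices are also additive under direct sums; see \cite[Lemma 4.3]{GG2}.

\subsubsection{Floer homology}
\label{sec:floer}
Fix a compatible almost complex structure $J$, geometrically bounded if $W$ is open. All almost complex structures below are small, compactly supported perturbations of $J$ or of its lift to a finite cover. The complex $\CF_*^{(a,b)}(H)$ is generated by the capped one-periodic orbits with action in $(a,b)$ and is graded by $\CZ$. The differential lowers the action and the index.

When $W$ is open, every $H_t$ is constant outside a compact set. We then use only intervals lying above the action of the constant orbits at infinity, and non-degeneracy refers to the action range in use; see \cite{CGK,Gi1}. In the aspherical case the coefficient field is arbitrary. For other closed manifolds we use rational coefficients and the Novikov completion, relying on \cite{HS} in the weakly monotone case and on virtual cycles, \cite{FO,Pa}, in general. We need the following standard properties.

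\begin{enumerate}
\item[(F1)] If $\by$ occurs in $\p\bx$, then $\bx$ is \emph{connected} to $\by$. This means that there is a Floer trajectory from $\bx$ to $\by$, possibly broken and with sphere bubbles, of total energy $\AC_H(\bx)-\AC_H(\by)$.

\item[(F2)] For $\sigma\geq\int_0^1\max(H_t-H'_t)\,dt$ there is a continuation map
$$
\HF_*^{(a,b)}(H)\to\HF_*^{(a+\sigma,b+\sigma)}(H').
$$

\item[(F3)] For $b>-\int_0^1\min H_t\,dt$, the construction of \cite{PSS} gives a class $\one\in\HF_n^{(a,b)}(H)$, preserved by continuation maps and by increasing $a$ or $b$. Suppose that $a<0<b$, that $H\geq0$ and $H_t(q)=0$ for all $t$, and that the constant orbit $q$ is non-degenerate of index $n$. Then $\one$ is represented by a cycle containing $q$, trivially capped, with coefficient $\pm1$.

\item[(F4)] Let $Z$ be a compact and relatively open subset of the set of one-periodic orbits of $H$. Consider broken solutions, with one end close to $Z$, of Floer or continuation equations sufficiently close to the Floer equation of $H$. If such a solution has sufficiently small energy, then it has no bubbles and stays in a prescribed neighborhood of $Z$ in the loop space.
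\end{enumerate}

For the last assertion of (F3), cf.\ \cite{KL}, use a monotone homotopy from $0$ to $H$ through multiples of $H$. A solution contributing to the coefficient of $q$ has zero energy, so it is constant. The same energy identity for the linearized equation shows that its kernel is trivial. Since the index is zero, the constant solution is regular. Property (F4) follows from Gromov compactness, because a limit of solutions with energy tending to zero is a one-periodic orbit of $H$.

\section{Proof of the main theorem}

\subsection{Parity and the mean index}
We begin with a refinement of the inequality in \eqref{eq:CZ}.

\begin{Lemma}
\label{lemma:parity}
For every path $\Gamma$ in $\Sp(2m)$,
$$
2\left\lceil\frac{\mu_+(\Gamma)-m}{2}\right\rceil\leq\Delta(\Gamma)\leq 2\left\lfloor\frac{\mu_-(\Gamma)+m}{2}\right\rfloor .
$$
\end{Lemma}

\begin{proof}
By the continuity of $\Delta$ we may assume that $\Gamma$ is non-degenerate, so that $\mu_\pm=\CZ$. If $\CZ(\Gamma)-m$ is even, the claim is \eqref{eq:CZ}. If it is odd, we must show that $|\CZ(\Gamma)-\Delta(\Gamma)|\leq m-1$.

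In this case $\det(I-\Gamma(1))<0$, and hence $\Gamma(1)$ has a real eigenvalue greater than one. The generalized eigenspaces with positive real eigenvalues therefore span a non-zero invariant symplectic subspace $Y_1$. Let $Y_2$ be its symplectic complement. Since $\pi_1(\Sp(Y_1))\to\pi_1(\Sp(2m))$ is onto, $\Gamma$ is homotopic with fixed end-points to a sum $\Gamma_1\oplus\Gamma_2$ of paths in $\Sp(Y_1)$ and $\Sp(Y_2)$. Now $\CZ(\Gamma_1)=\Delta(\Gamma_1)$, while $|\CZ(\Gamma_2)-\Delta(\Gamma_2)|\leq\frac12\dim Y_2\leq m-1$.
\end{proof}

\subsection{The Hamiltonians}
\label{sec:ham}
Fix a function $\chi$, compactly supported in $U_R$ and equal to one on $U_{R/2}$. Let $\kappa>0$ bound the norms of the two-forms $d(\chi\alpha_i)$ and $d(\chi\lambda)$ with respect to the metrics of all our almost complex structures. Set $c=2\kappa(e(M)+1)$. The constants $\kappa$ and $c$ do not depend on the choices that follow.

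Given $E$ with $e(M)<E<e(M)+1$, we choose, in this order:
\begin{itemize}
\item a number $r<R/2$ and a Hamiltonian $K$ which displaces $U_r$ and has $\|K\|<E$;
\item a constant $C>2c(1+kR)$, large enough for Proposition \ref{prop:unit} below;
\item a smooth function $\phi$ on $[0,\infty)$ with $\phi(y)=y$ for $y\leq C/2$, with $0<\phi'\leq1$ on $[0,2C)$, and with $\phi=C$ on $[2C,\infty)$;
\item a number $\eps>0$ with $4C\eps<r^2$ and $\eps<E-e(M)$;
\item a positive integer $L$ with $\eps L^2>16C$.
\end{itemize}

There is a map $\Theta\colon W\to\R^\ell/\Z^\ell$, vanishing at some point of $M$, with $d\Theta_i|_M=\alpha_i$ for $i\leq\ell$. Let $\hat W$ be the pull-back by $\Theta$ of the finite cover $\R^\ell/L\Z^\ell\to\R^\ell/\Z^\ell$. Hats will denote preimages in $\hat W$, and we lift all other data to $\hat W$ without changing notation. The tautological map $\theta\colon\hat M\to\R^\ell/L\Z^\ell$, extended to $\hat U_R$ independently of $p$, satisfies $d\theta_i=\alpha_i$. On the part of $\hat U_r$ where $|\theta|<L/2$, put
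$$
Q=\frac{|p|^2}{2\eps}+\frac{\eps|\theta|^2}{2}\quad\text{and}\quad H=\phi(Q).
$$
The set $\{Q\leq2C\}$ is compact, and we extend $H$ to $\hat W$ by the constant $C$. We call $H$ a \emph{test Hamiltonian}. It is non-negative and vanishes exactly on $Z=\{p=0,\ \theta=0\}$. When $\ell=0$ there is no $\theta$, and $\hat W=W$ and $Z=M$.

The Hamiltonian vector fields of $p_i$ and $\theta_i$ are $X_i$ and $-\p/\p p_i$. Hence
\begin{equation}
\label{eq:XH}
X_H=\phi'(Q)\Big(\frac1\eps\sum_{i\leq k}p_iX_i-\eps\sum_{i\leq\ell}\theta_i\frac{\p}{\p p_i}\Big).
\end{equation}
For $i\leq\ell$, the pair $(p_i,\theta_i)$ moves as a harmonic oscillator of frequency $\phi'(Q)\leq1<2\pi$. So it vanishes along every one-periodic orbit in $\{Q<2C\}$. Such an orbit therefore has the form
\begin{equation}
\label{eq:orbit}
x(t)=(\psi^{tv}(z),p),\qquad v=\phi'(Q)\,p/\eps ,
\end{equation}
and it projects to a closed geodesic $\eta$ in $M$ with velocity $v$. All other orbits are constant and lie in $\{H=C\}$.

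We call an orbit \emph{inner} if it lies in $\{Q<C/2\}$, where $H=Q$. An inner orbit has $p=\eps v$, so either it is a point of $Z$ or $|p|\geq\eps v_0$. In particular, (F4) applies to $Z$. A capping of $x$ determines a capping $w$ of $\eta$ through the cylinder $(\psi^{tv}(z),\tau p)$, $\tau\in[0,1]$.

\begin{Proposition}
\label{prop:index}
Let $\bx$ be a capped inner orbit and $(\eta,w)$ the corresponding capped geodesic. Then
\begin{equation}
\label{eq:action}
\AC_H(\bx)=\Area(\eta,w)+\eps|v|^2/2 .
\end{equation}
For every integer $\iota$ with $\mu_-(\bx)\leq\iota\leq\mu_+(\bx)$,
\begin{equation}
\label{eq:index}
2\left\lceil\frac{\iota-n}{2}\right\rceil\leq\mu(\eta,w)\leq2\left\lfloor\frac{\iota+n-k-\ell}{2}\right\rfloor .
\end{equation}
\end{Proposition}

\begin{proof}
The cylinder above has area $\int_x\lambda=\eps|v|^2$, and $H(x)=\eps|v|^2/2$. This gives \eqref{eq:action}.

Along $x$, the tangent bundle is the symplectic direct sum of $\xi$ and the trivial bundle framed by the $\p/\p p_i$ and $X_i$. The coefficients in \eqref{eq:XH} depend only on $p$ and $\theta$, whose differentials vanish on $\xi$. Thus the linearized flow preserves both summands, and on $\xi$ it is the holonomy $d\psi^{tv}$. Choose any symplectic trivialization of $x^*\xi$, which turns the holonomy into a path $\Gamma$ in $\Sp(2m)$.

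On the framed summand, the linearized flow is the sum of $\ell$ positive rotations through the angle $1$ and $k-\ell$ shears generated by $p_i^2/2\eps$. Each rotation has $\mu_\pm=1$, and each shear has $\mu_-=0$ and $\mu_+=1$. Passing to the trivialization given by the capping shifts all indices by one even integer $2j$. Hence
$$
\mu_-(\bx)=2j+\ell+\mu_-(\Gamma),\qquad \mu_+(\bx)=2j+k+\mu_+(\Gamma).
$$
We also have $\mu(\eta,w)=2j+\Delta(\Gamma)$. Indeed, the holonomy preserves each of the forms $\wM+\tau\sum p_i\,d\alpha_i$ on $\xi$. Letting $\tau$ go from $1$ to $0$ therefore deforms $I\oplus\Gamma$ to the path of Section \ref{sec:maslov} without changing the spectrum of the end-point. Now \eqref{eq:index} follows from Lemma \ref{lemma:parity}. (For $m=0$ all indices of $\Gamma$ are zero.)
\end{proof}

\subsection{Energy estimates}
Consider the following functionals on loops $z$ in $\hat W$:
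$$
V_i(z)=\int_z\chi\alpha_i\quad(1\leq i\leq k),\qquad \Lambda(z)=\int_z\chi\lambda-\int_0^1H(z(t))\,dt .
$$
The use of $V_i$ to bound the energy from below is due to Bolle, \cite{Bo}; see also \cite{Gi1}. We use $V_i$ and $\Lambda$ together to locate the ends of a trajectory of bounded energy.

\begin{Lemma}
\label{lemma:energy}
Let $F$ be one of these functionals and let $\delta>0$. If $\tH$ is a sufficiently small non-degenerate perturbation of $H$, and $\bx$ is connected to $\by$ by a trajectory of $\tH$ of energy $\EE$, then
$$
|F(x)-F(y)|\leq2\kappa\EE+\delta .
$$
\end{Lemma}

\begin{proof}
By \eqref{eq:XH}, the field $X_H$ lies in the kernels of $\wM$ and $d\alpha_i$, and $\chi=1$ near its support. Hence $i_{X_H}d(\chi\alpha_i)=0$ and $i_{X_H}d(\chi\lambda)=-dH$. With $\beta=\chi\alpha_i$ or $\beta=\chi\lambda$, it follows that
\begin{equation}
\label{eq:dF}
dF_z(\zeta)=\int_0^1d\beta\big(\zeta,\dot z-X_H(z)\big)\,dt .
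\end{equation}

Let $\PP$ be the set of one-periodic orbits of $H$. We claim that the compact set $F(\PP)$ has measure zero. Let $\varphi^t$ be the flow of $H$. For a point $q$ near the fixed point set of $\varphi^1$, let $\gamma_q\colon[0,1]\to\hat W$ be the short Riemannian geodesic from $q$ to $\varphi^{-1}(q)$, reparametrized in a fixed way to be constant near its ends. The loop $z_q(t)=\varphi^t(\gamma_q(t))$ depends smoothly on $q$, and it is the orbit of $q$ when $q$ is a fixed point. By \eqref{eq:dF}, fixed points are critical for the smooth function $q\mapsto F(z_q)$. The claim follows from Sard's theorem.

Choose an open set $O\supset F(\PP)$ of measure less than $\delta$. There is $\rho>0$ such that
$$
\|\dot z-X_H(z)\|_{L^2}\geq\rho\quad\text{whenever }F(z)\notin O .
$$
Indeed, such loops meet the compact support of $\chi$. A sequence of them with $\|\dot z-X_H(z)\|_{L^2}\to0$ would have a subsequence converging in $W^{1,2}$ to an element of $\PP$, which is impossible.

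Assume that $|X_{\tH}-X_H|\leq\rho/2$ everywhere, and let $u$ be a Floer cylinder of $\tH$. Whenever $F(u(s,\cdot))\notin O$, we have
$$
\|\p_tu-X_H\|_{L^2}\leq2\|\p_tu-X_{\tH}\|_{L^2}=2\|\p_su\|_{L^2},
$$
and so $|\frac{d}{ds}F(u(s,\cdot))|\leq2\kappa\|\p_su\|^2_{L^2}$ by \eqref{eq:dF}. Integrate this over the cylinders of the broken trajectory. We find that the part of the interval between $F(x)$ and $F(y)$ lying outside $O$ has measure at most $2\kappa\EE$.
\end{proof}

\begin{Proposition}
\label{prop:loop}
Let $\tH_i\to H$ be non-degenerate perturbations. Let $\bx_i$ and $\by_i$ be capped orbits of $\tH_i$ such that $\CZ(\bx_i)=\iota$ and $\by_i$ converges to a trivially capped point of $Z$. Assume that $\bx_i$ is connected to $\by_i$ for all $i$, or that $\by_i$ is connected to $\bx_i$ for all $i$, with energies $\EE_i\leq E+o(1)$.

Then, after passing to a subsequence, $x_i$ converges to an inner orbit, whose geodesic $\eta$ has $\max_j|v_j|\leq c$. For large $i$, the capping $w_i$ of $\eta$ induced by $\bx_i$ satisfies \eqref{eq:index}. If $\eta$ is non-constant, then for large $i$ also
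\begin{equation}
\label{eq:area}
\frac{v_0}{2\kappa}-kc^2\eps\leq\pm\Area(\eta,w_i)\leq E+kc^2\eps ,
\end{equation}
with the plus sign in the first case and the minus sign in the second.
\end{Proposition}

\begin{proof}
We may assume that $\EE_i\to\EE\leq E$ and that $x_i$ converges to an orbit $x$ of $H$. All $V_j$ and $\Lambda$ vanish on $Z$. By Lemma \ref{lemma:energy},
$$
|V_j(x)|\leq2\kappa\EE\leq c\quad\text{and}\quad|\Lambda(x)|\leq c .
$$
A constant orbit in $\{H=C\}$ has $\Lambda=-C$, so $x$ must have the form \eqref{eq:orbit}. Then $V_j(x)=v_j$ and
$$
H(x)=\langle p,v\rangle-\Lambda(x)\leq c(kR+1)<C/2 .
$$
Thus $x$ is inner. For large $i$, the index $\iota$ lies between $\mu_-$ and $\mu_+$ of $x$ with the capping induced by $\bx_i$. (The cappings may vary with $i$, but recapping shifts these three numbers equally.) Proposition \ref{prop:index} now gives \eqref{eq:index}, and also
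\begin{equation}
\label{eq:area2}
\pm\EE_i=\Area(\eta,w_i)+\eps|v|^2/2+o(1).
\end{equation}
If $v\neq0$, then $v_0\leq2\kappa\EE$. Since $|v|^2\leq kc^2$, we obtain \eqref{eq:area}.
\end{proof}

\subsection{Displacement}
The next proposition is a form of the energy--capacity inequality; cf.\ \cite{Gi1,Ke} and, for general closed manifolds, \cite{DG,Va}. We include the proof because $C$ must not depend on the cover.

\begin{Proposition}
\label{prop:unit}
Assume that $C$ exceeds a constant depending only on $K$ and $E$. Then $\one=0$ in $\HF_n^{(-E,b)}(\tH)$ for every $b>\|K\|$ and every non-degenerate $\tH\geq H$.
\end{Proposition}

\begin{proof}
We may assume that $K_t=0$ for $t\in[0,1/2]$, that $\min K_t\leq0\leq\max K_t$, and that $K$ is non-degenerate if $W$ is closed. Set $e_+=\int\max K_t\,dt$ and $e_-=-\int\min K_t\,dt$. Choose a function $0\leq g\leq1$, supported in $(0,1/2)$, with integral $1/4$, and put
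$$
G^\tau_t=K_t+\tau g(t)H,\qquad\tau\in[0,1].
$$
The lift of $K$ displaces $\hat U_r$, which contains the support of $dH$. Hence $G^\tau$ and $K$ have the same one-periodic orbits, with the same linearized flows, and on these orbits
\begin{equation}
\label{eq:shift}
\AC_{G^\tau}=\AC_K-\tau C/4 .
\end{equation}
Since $G^1-\tH\leq K$, by (F2) and (F3) it suffices to prove that
\begin{equation}
\label{eq:vanish}
\one=0\quad\text{in}\quad\HF_n^{(-E-e_+,\,b-e_+)}(G^1).
\end{equation}

If $W$ is symplectically aspherical, the action spectrum of $K$ on $W$ is bounded, and it contains the action spectrum of $K$ on $\hat W$. By \eqref{eq:shift}, for large $C$ the complex in \eqref{eq:vanish} has no generators.

Let now $W$ be closed. We claim that, when $\tau'-\tau>0$ is small, the monotone continuation map $\CF(G^\tau)\to\CF(G^{\tau'})$ lowers the action by at least $(\tau'-\tau)C/4$. A solution along which the action drops by less than this has small energy. By (F4), which holds uniformly in $\tau\in[0,1]$, it stays near a single orbit. So it begins and ends at the same capped orbit, and this contradicts \eqref{eq:shift}.

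Composing finitely many such maps, we obtain a chain map $\CF(K)\to\CF(G^1)$ which lowers the action by at least $C/4$ and preserves $\one$ in $\HF^{(-\infty,\,b-e_+)}$. The class $\one$ of $K$ is represented with action at most $e_-$. Hence that of $G^1$ is represented with action at most $e_--C/4$, and \eqref{eq:vanish} holds once $C>4(\|K\|+E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{A geodesic for each $E$}
Take $E\in(e(M),e(M)+1)$ smaller than the infimum in \eqref{eq:spheres}, and let $H$ be a test Hamiltonian. Fix $q\in Z$. Choose non-degenerate perturbations $\tH_i\to H$ with $\tH_i\geq H$, which vanish at $q$, are autonomous near $q$, and have positive definite Hessian at $q$. The linearized flow of $H$ at $q$ has frequencies $0$ and $1$ only. Therefore $q$ has index $n$ as an orbit of $\tH_i$.

By (F3) and Proposition \ref{prop:unit}, a cycle containing $q$ is a boundary in $\CF^{(-E,E)}(\tH_i)$. So there is a capped orbit $\bx_i$ of index $n+1$ connected to $q$ with energy $\EE_i<E$. Proposition \ref{prop:loop} with $\iota=n+1$ gives a closed geodesic $\eta$ and cappings $w_i$ with
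\begin{equation}
\label{eq:range}
2\leq\mu(\eta,w_i)\leq2D .
\end{equation}

Suppose that $\eta$ is constant. Then $w_i$ is a sphere $A_i$ with $1\leq c_1(A_i)\leq D$, and $\omega(A_i)=\EE_i+o(1)$ by \eqref{eq:area2}. The choice of $E$ forces $\omega(A_i)\leq0$ for large $i$, and so $\EE_i\to0$. By (F4), the trajectory from $\bx_i$ to $q$ then has no bubbles and consists of short loops. Thus $c_1(A_i)=0$, a contradiction.

Hence $\eta$ is non-constant. Fixing a large $i$, we obtain a capped geodesic with $\max_j|v_j|\leq c$ which satisfies \eqref{eq:range} and, with the plus sign, \eqref{eq:area}.

\subsubsection{Passing to the limit}
Let $E\to e(M)$ along a sequence, so that $\eps\to0$. We get non-constant capped geodesics $(\eta_j,w_j)$ with bounded velocities, with indices in $[2,2D]$, and with
$$
v_0/2\kappa\leq\liminf\Area(\eta_j,w_j)\leq\limsup\Area(\eta_j,w_j)\leq e(M).
$$
In particular, $e(M)>0$. A subsequence converges to a non-constant closed geodesic $\eta$. Attaching thin annuli turns $w_j$ into a capping $w_j'$ of $\eta$, and changes the index and the area by $o(1)$. The numbers $\mu(\eta,w'_j)$ are bounded and differ by even integers. We may therefore assume that they are all equal, and their common value lies in $[2,2D]$.

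The areas $\Area(\eta,w'_j)$ now lie in one coset of the group
$$
\Pi=\{\omega(A)\mid A\in\pi_2(W),\ c_1(A)=0\}.
$$
If $\Pi$ is discrete, these areas are constant along a subsequence, and their value lies in $(0,e(M)]$. If $\Pi$ is dense, we bring the area into $(0,e(M)]$ by attaching a sphere with $c_1=0$. This proves the theorem.
\qed

\section{Products and submanifolds of contact type}

In this section $W$ is symplectically aspherical and the coefficient field is $\F$. We use test Hamiltonians with $\ell=0$, so that $Z=M$. If $H$ is a test Hamiltonian and $j\geq1$ is an integer, then $jH$ is again one, with parameters $jC$ and $\eps/j$. The filtered homology of $H$ is by definition that of a small non-degenerate perturbation. End-points of action intervals are moved slightly, when necessary, to avoid the action spectra, which are nowhere dense.

\subsection{Localization at the minimum}
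We call an orbit of a small perturbation of $H$ \emph{central} if it is close to a constant loop in $M$. Central orbits have action close to zero. By (F4), they span, with the trajectories between them, the local Floer complex of $M$. Since $M$ is a Morse--Bott minimum of $H$, the homology of this complex is $\HH^{n-*}(M;\F)$; see \cite{Po}.

Let $a<0<b$ with $b$ small. By (F4), a non-central orbit of action less than $b$ cannot be connected to a central one. Discarding the non-central generators is therefore a chain map, and it induces
$$
\loc\colon\HF_*^{(a,b)}(H)\to\HH^{n-*}(M;\F).
$$
The local complex can be taken to have no generators in degree $n+1$. Hence, by (F3), $\loc(\one)$ is a non-zero element of $\HH^0(M;\F)=\F$.

The pair-of-pants product, \cite{PSS,Sc}, is a map
\begin{equation}
\label{eq:product}
\HF^{(a_1,b_1)}(j_1H)\otimes\HF^{(a_2,b_2)}(j_2H)\to\HF^{(a,\,b_1+b_2)}((j_1+j_2)H)
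\end{equation}
of degree $-n$, where $a=\max(a_1+b_2,\,a_2+b_1)$. It commutes with the maps induced by increasing the end-points. When all lower end-points are negative and $b_1,b_2>0$ are small,
\begin{equation}
\label{eq:mult}
\loc(z_1*z_2)=\pm\loc(z_1)\cup\loc(z_2).
\end{equation}
To see this, note that a pair of pants with central output has energy at most $b_1+b_2+o(1)$. An unperturbed solution of zero energy is everywhere tangent to $X_H$, so it is constant if it meets $M$. As in (F4), compactness shows that all solutions with central output stay near the constant maps to $M$, and thus have central inputs. So $\loc$ takes \eqref{eq:product} to the product in local Floer homology. The local product does not change under the deformation $\tau H$, $0<\tau\leq1$, because $M$ stays isolated among the periodic orbits. For small $\tau$ it is the Morse-theoretic cup product; cf.\ \cite{GG1,PSS,Sc}.

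\subsection{Proof of Theorem \ref{thm:cup}}
Let $u_1\cup\cdots\cup u_\nu\neq0$ be a class of degree $2n-k$ with $\deg u_j\leq2d$. Fix $E\in(e(M),e(M)+1)$ and a test Hamiltonian $H$. It suffices to find a non-constant closed geodesic with $\max_j|v_j|\leq c$ and $\mu\leq2d$ which satisfies \eqref{eq:area} with the plus sign. Indeed, as $E\to e(M)$ such geodesics subconverge to the required loop.

Choose $E'$ with $\|K\|<E'<E$. Take $\delta\in(0,E')$ so small that $\nu\delta<E-E'$ and that the previous subsection applies to $H,2H,\ldots,(\nu+1)H$ with upper end-points up to $(\nu+1)\delta$. There are two cases.

\smallskip
\emph{Case 1: for some $j$ and for arbitrarily small perturbations of $H$, a central orbit of index $n-\deg u_j$ is connected to a non-central orbit of index $n-\deg u_j-1$ and action greater than $-E$.}

Apply Proposition \ref{prop:loop} with $\iota=n-\deg u_j-1$. Since the orbits are non-central, the geodesic $\eta$ is non-constant. It satisfies \eqref{eq:area} with the minus sign, and
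$$
\mu(\eta)\geq2\left\lceil\frac{-\deg u_j-1}{2}\right\rceil\geq-2d .
$$
The geodesic $\eta$ with reversed orientation has the required properties.

\smallskip
\emph{Case 2: otherwise.}

For a small perturbation of $H$, a local cycle representing $u_j$ is then a cycle in $\CF^{(-E,\delta)}$. So there are classes $z_j\in\HF^{(-E,\delta)}(H)$ with $\loc(z_j)=u_j$. Take also $\one\in\HF^{(-E,\delta)}(H)$, and form
$$
z=z_1*\cdots*z_\nu*\one\in\HF_{k-n}^{(-E+\nu\delta,\,(\nu+1)\delta)}((\nu+1)H).
$$
By \eqref{eq:mult}, $\loc(z)\neq0$. On the other hand, $\one$ vanishes in $\HF^{(-E,E')}(H)$ by Proposition \ref{prop:unit}. By the naturality of \eqref{eq:product}, the class $z$ vanishes in $\HF^{(a',b')}((\nu+1)H)$, where
$$
a'=E'-E+(\nu-1)\delta<0\quad\text{and}\quad b'=E'+\nu\delta<E .
$$

Thus, for every small perturbation of $(\nu+1)H$, a cycle representing $z$ equals $\p y$ in $\CF^{(a',b')}$ for some chain $y$. Some non-central orbit in $y$ must be connected to a central orbit, for otherwise the central part of $y$ would be a local primitive of $\loc(z)$. Apply Proposition \ref{prop:loop} to $(\nu+1)H$ with $\iota=k-n+1$. We obtain a non-constant geodesic which satisfies \eqref{eq:area} with the plus sign and has $\mu\leq2\lfloor1/2\rfloor=0\leq 2d$.

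\smallskip
It remains to verify the last assertion of the theorem. If $d\alpha_i=\wM$ for all $i$, then the one-forms $\alpha_i-\alpha_k$, $i<k$, are closed. So is the form $\alpha_k\wedge\wM^m$, which has degree $2m+1$. The product of these $k$ forms is a volume form on $M$. Hence the assumption holds over $\R$ with $d=m+1$.
\qed

\subsection{Proof of Corollary \ref{cor:optimal}}
In case (i), apply Theorem \ref{thm:main} with $\ell=0$. For $k=1$ and $k=2$ we have $D=n-k+1$.

In case (ii), replace $\alpha_i$ by $\alpha_i-\alpha_k$ for $i<k$. These forms extend to closed forms on $W$. Since $\HH_1(W;\Z)$ is finitely generated, we can make their periods rational by adding closed forms which are small on $M$, and then integral by rescaling. The new forms still stabilize $M$. Theorem \ref{thm:main} applies with $\ell=k-1$, and again $D=n-k+1$.

In case (iii), Theorem \ref{thm:cup} and monotonicity give a loop $\eta$ with $0<\mu(\eta)\leq2(m+1)$ and $0<\Area(\eta)\leq e(M)$. We are done unless $\mu(\eta)<2$. In that event $m\geq1$, because for $m=0$ the index is an even integer. Some iterate $\eta^j$ has index in $[2,4)$. Let $\eta'$ be the loop given by Theorem \ref{thm:main}. If $\mu(\eta')\leq4$, then $\eta'$ satisfies \eqref{eq:optimal}. Otherwise, monotonicity gives $0<\Area(\eta^j)<\Area(\eta')\leq e(M)$, and $\eta^j$ satisfies \eqref{eq:optimal}.
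\qed

\begin{thebibliography}{CGK}

\bibitem[Ba]{Ba}
M. Bator\'eo, On the rigidity of the coisotropic Maslov index on certain rational symplectic manifolds, \emph{Geom.\ Dedicata}, \textbf{165} (2013), 135--156; arXiv:1110.1434.

\bibitem[Bo]{Bo}
P. Bolle, A contact condition for $p$-codimensional submanifolds of a symplectic manifold ($2\leq p\leq n$), \emph{Math.\ Z.}, \textbf{227} (1998), 211--230.

\bibitem[Bu]{Bu}
L. Buhovsky, The Maslov class of Lagrangian tori and quantum products in Floer cohomology, \emph{J. Topol.\ Anal.}, \textbf{2} (2010), 57--75.

\bibitem[CFP]{CFP}
K. Cieliebak, U. Frauenfelder, G.P. Paternain, Symplectic topology of Ma\~n\'e's critical values, \emph{Geom.\ Topol.}, \textbf{14} (2010), 1765--1870.

\bibitem[CGK]{CGK}
K. Cieliebak, V.L. Ginzburg, E. Kerman, Symplectic homology and periodic orbits near symplectic submanifolds, \emph{Comment.\ Math.\ Helv.}, \textbf{79} (2004), 554--581.

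\bibitem[CM]{CM}
K. Cieliebak, K. Mohnke, Punctured holomorphic curves and Lagrangian embeddings, \emph{Invent.\ Math.}, \textbf{212} (2018), 213--295.

\bibitem[Da]{Da}
M. Damian, Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian submanifolds, \emph{Comment.\ Math.\ Helv.}, \textbf{87} (2012), 433--462.

\bibitem[DG]{DG}
A. Dickstein, Y. Ganor, Relative symplectic cohomology in complex projective spaces, Preprint 2026, arXiv:2606.17370.

\bibitem[FL]{FL}
S. Faisal, Y. Li, Lagrangian capacity and chain level string topology, Preprint 2026, arXiv:2606.20051.

\bibitem[Fu]{Fu}
K. Fukaya, Application of Floer homology of Lagrangian submanifolds to symplectic topology, in \emph{Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology}, Springer, 2006, pp.\ 231--276.

\bibitem[FO]{FO}
K. Fukaya, K. Ono, Arnold conjecture and Gromov--Witten invariant, \emph{Topology}, \textbf{38} (1999), 933--1048.

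\bibitem[Gi1]{Gi1}
V.L. Ginzburg, Coisotropic intersections, \emph{Duke Math.\ J.}, \textbf{140} (2007), 111--163.

\bibitem[Gi2]{Gi2}
V.L. Ginzburg, On Maslov class rigidity for coisotropic submanifolds, \emph{Pacific J. Math.}, \textbf{250} (2011), 139--161; arXiv:0910.5037.

\bibitem[GG1]{GG1}
V.L. Ginzburg, B.Z. G\"urel, Local Floer homology and the action gap, \emph{J. Symplectic Geom.}, \textbf{8} (2010), 323--357.

\bibitem[GG2]{GG2}
V.L. Ginzburg, B.Z. G\"urel, Lusternik--Schnirelmann theory and closed Reeb orbits, \emph{Math.\ Z.}, \textbf{295} (2020), 515--582.

\bibitem[HS]{HS}
H. Hofer, D. Salamon, Floer homology and Novikov rings, in \emph{The Floer Memorial Volume}, Birkh\"auser, 1995, pp.\ 483--524.

\bibitem[Ir]{Ir}
K. Irie, Chain level loop bracket and pseudo-holomorphic disks, \emph{J. Topol.}, \textbf{13} (2020), 870--938.

\bibitem[Ka]{Ka}
J. Kang, Generalized Rabinowitz Floer homology and coisotropic intersections, \emph{Int.\ Math.\ Res.\ Not.\ IMRN}, 2013; arXiv:1003.1009.

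\bibitem[Ke]{Ke}
E. Kerman, Action selectors and Maslov class rigidity, \emph{Int.\ Math.\ Res.\ Not.\ IMRN}, 2009; doi:10.1093/imrn/rnp093.

\bibitem[KL]{KL}
E. Kerman, F. Lalonde, Length minimizing Hamiltonian paths for symplectically aspherical manifolds, \emph{Ann.\ Inst.\ Fourier}, \textbf{53} (2003), 1503--1526.

\bibitem[KS]{KS}
E. Kerman, N.I. \c{S}irik\c{c}i, Maslov class rigidity for Lagrangian submanifolds via Hofer's geometry, \emph{Comment.\ Math.\ Helv.}, \textbf{85} (2010), 907--949.

\bibitem[Lo]{Lo}
Y. Long, \emph{Index Theory for Symplectic Paths with Applications}, Birkh\"auser, 2002.

\bibitem[Pa]{Pa}
J. Pardon, An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves, \emph{Geom.\ Topol.}, \textbf{20} (2016), 779--1034.

\bibitem[PSS]{PSS}
S. Piunikhin, D. Salamon, M. Schwarz, Symplectic Floer--Donaldson theory and quantum cohomology, in \emph{Contact and Symplectic Geometry}, Cambridge Univ.\ Press, 1996, pp.\ 171--200.

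\bibitem[Po]{Po}
M. Po\'zniak, Floer homology, Novikov rings and clean intersections, in \emph{Northern California Symplectic Geometry Seminar}, Amer.\ Math.\ Soc., 1999, pp.\ 119--181.

\bibitem[SZ]{SZ}
D. Salamon, E. Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index, \emph{Comm.\ Pure Appl.\ Math.}, \textbf{45} (1992), 1303--1360.

\bibitem[Sc]{Sc}
M. Schwarz, On the action spectrum for closed symplectically aspherical manifolds, \emph{Pacific J. Math.}, \textbf{193} (2000), 419--461.

\bibitem[Us]{Us}
M. Usher, Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds, \emph{Israel J. Math.}, \textbf{184} (2011), 1--57.

\bibitem[Va]{Va}
U. Varolgunes, \emph{Mayer--Vietoris Property for Relative Symplectic Cohomology}, Ph.D. thesis, MIT, 2018.

\bibitem[Vi]{Vi}
C. Viterbo, A new obstruction to embedding Lagrangian tori, \emph{Invent.\ Math.}, \textbf{100} (1990), 301--320.

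\bibitem[Zi]{Zi}
F. Ziltener, A Maslov map for coisotropic submanifolds, leaf-wise fixed points and presymplectic non-embeddings, Preprint 2009, arXiv:0911.1460.

\end{thebibliography}
\end{document}
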